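# A Short Proof of Equilibrium Existence for Complements with Packaging Costs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a market for indivisible items in which buyers have superadditive values and the seller has subadditive costs. Finster (2025) shows, by analyzing an ascending auction, that this market has a Walrasian equilibrium with anonymous, package-linear prices. We prove his theorem from one inequality. Each package is priced at the highest value that any buyer has for it, and the seller picks a most profitable partition with as few packages as possible. The argument also covers real-valued preferences and every partition cost that weakly falls when two packages are merged.

## 1 Introduction

A seller of land plots or spectrum licenses may care about how her items are grouped, and her buyers may value a group of items more than its parts. Item prices need not clear such a market. Finster (2025, Theorem 1) shows that anonymous package prices do, provided that values are superadditive and costs are subadditive. His proof runs an ascending auction and shows that it stops. It then uses the bidding history to place the packages that are supplied but no longer demanded, and checks case by case that all agents remain at an optimum.

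This article gives a direct proof. We set prices so that no buyer can obtain a positive surplus, while each package has a buyer who is just willing to take it. The seller then chooses an optimal partition, and each of its packages goes to such a buyer. The only possible obstacle is that one buyer is needed for two packages. In that case the seller could merge them without loss, so it suffices to break her ties toward fewer packages. The proof uses no price adjustment, linear programming, or welfare theorem, and it relies on no earlier result.

Without packaging costs, existence under superadditivity is well known. It has been approached through ascending auctions (Parkes and Ungar, 2000; Sun and Yang, 2014) and through the linear programs of Bikhchandani and Ostroy (2002); see Dobzinski et al. (2014) for an account. Finster's proof adapts that of Sun and Yang, and it is the only earlier proof with packaging costs that we know of.

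Two papers on markets without costs are closest to our argument. Lahaie and Parkes (2009) show that, with superadditive values, the core coincides with the set of anonymous-price equilibrium outcomes. When costs are zero, our equilibrium is the core outcome in which the seller takes the whole surplus. Feldman and Lucier (2014, Theorem 3.1) also extract the whole surplus, by pricing each bundle of an efficient allocation at its owner's value. They price only the bundles of that one partition, so the seller's choice among partitions is not part of their equilibrium.

We do not claim our ingredients as new. Our prices are the case $u=0$ of the familiar rule $\max\{0,\max_l (v^l(S)-u_l)\}$ for supporting buyer payoffs $u_l$. This rule goes back to the assignment game (Shapley and Shubik, 1971), and we credit the idea of using it for superadditive buyers to Lahaie and Parkes. Merging the packages of one buyer is also how Sun and Yang, and Finster, use superadditivity. The simplification lies in starting from the seller's optimum at these prices. Her optimality then holds by choice, the core and the efficient allocation are never needed, and costs enter in a single comparison.

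Section 2 sets up the market and Section 3 proves the theorem. Section 4 discusses extensions and Section 5 concludes. The appendix, which the theorem does not depend on, gives a short verification of Finster's auction.

## 2 The Market

We use the model of Finster (2025, Section 4), except that values and costs need not be integers.

### 2.1 Agents and Preferences

A seller ("she") owns one unit of each item in a finite set $N$. She faces buyers ("he") $l\in[L]=\{1,\dots,L\}$, where $L\ge1$. A *package* is a subset of $N$. A *partition* $\mathbf k$ is a family of pairwise disjoint, non-empty packages. It need not cover $N$ and may be empty. The finite set of all partitions is denoted by $\mathcal K$.

Buyer $l$ has values $v^l:2^N\to\mathbb R_+$, and the seller has marginal costs $c^0:2^N\to\mathbb R_+$, with $v^l(\emptyset)=c^0(\emptyset)=0$. Selling the partition $\mathbf k$ costs
$$C^0(\mathbf k)=\sum_{S\in\mathbf k}c^0(S).$$

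### 2.2 Prices and Equilibrium

Prices are given by a function $p:2^N\to\mathbb R$ with $p(\emptyset)=0$. They are common to all agents, and they are *package-linear*: the price of a partition is the sum of the prices of its packages. Demand and supply are
$$D^l(p)=\operatorname*{arg\,max}_{S\subseteq N}\ \big\{v^l(S)-p(S)\big\},\qquad 
D^0(p)=\operatorname*{arg\,max}_{\mathbf k\in\mathcal K}\ \Big\{\sum_{S\in\mathbf k}p(S)-C^0(\mathbf k)\Big\}.$$
An *allocation* $\pi$ gives pairwise disjoint, possibly empty packages $\pi(1),\dots,\pi(L)$ to the buyers. The seller keeps the remaining items.

**Definition 1.** A pair $(p,\pi)$ is a *package-linear Walrasian equilibrium* if $\pi(l)\in D^l(p)$ for every $l\in[L]$ and the non-empty packages among $\pi(1),\dots,\pi(L)$ form a partition in $D^0(p)$.

## 3 Existence of Equilibrium

**Assumption 1 (Superadditive values).** $v^l(S\cup T)\ge v^l(S)+v^l(T)$ for all $l\in[L]$ and all disjoint $S,T\subseteq N$.

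**Assumption 2 (Subadditive costs).** $c^0(S\cup T)\le c^0(S)+c^0(T)$ for all disjoint $S,T\subseteq N$.

**Theorem 1 (Finster, 2025).** *Under Assumptions 1 and 2, the market has a package-linear Walrasian equilibrium.*

*Proof.* Set
$$p^*(S):=\max_{l\in[L]}v^l(S)\qquad\text{for all }S\subseteq N.$$
Choose a partition $\mathbf k\in D^0(p^*)$ with the fewest packages, and give each $S\in\mathbf k$ to a buyer $l$ with $v^l(S)=p^*(S)$.

Suppose that some buyer $l$ is given two packages $S$ and $T$. By Assumption 1,
$$p^*(S\cup T)\ \ge\ v^l(S\cup T)\ \ge\ v^l(S)+v^l(T)\ =\ p^*(S)+p^*(T).$$
Thus, replacing $S$ and $T$ by $S\cup T$ does not lower the seller's revenue. By Assumption 2, it does not raise her cost. This yields a partition in $D^0(p^*)$ with fewer packages than $\mathbf k$, a contradiction.

Hence each buyer $l$ receives a single package $\pi(l)$, possibly empty. It gives him utility zero, and no package gives him more because $p^*\ge v^l$. So $\pi(l)\in D^l(p^*)$. The seller sells exactly $\mathbf k\in D^0(p^*)$, and therefore $(p^*,\pi)$ is an equilibrium. $\square$

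The following example shows the role of the tie-breaking rule.

**Example 1.** There are three items and two buyers. The values and costs below satisfy both assumptions.

| | $A$ | $B$ | $C$ | $AB$ | $AC$ | $BC$ | $ABC$ |
|---|---|---|---|---|---|---|---|
| $v^1$ | 4 | 3 | 0 | 7 | 4 | 3 | 7 |
| $v^2$ | 0 | 1 | 4 | 1 | 4 | 6 | 6 |
| $c^0$ | 1 | 1 | 1 | 2 | 2 | 1 | 2 |
| $p^*$ | 4 | 3 | 4 | 7 | 4 | 6 | 7 |
| $p^*-c^0$ | 3 | 2 | 3 | 5 | 2 | 5 | 5 |

The seller's maximal profit is 8, attained by $\{A,B,C\}$, $\{AB,C\}$, and $\{A,BC\}$. The first partition would send two packages to buyer 1, and the rule discards it. Each of the other two gives an equilibrium in which buyer 1 takes the package containing $A$ and buyer 2 takes the other.

## 4 Discussion

**General partition preferences.** The proof uses only one property of $C^0$, namely that merging two packages does not raise it. In particular, total cost need not be a sum over packages. The same proof therefore gives the following statement.

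**Proposition 1.** *Let Assumption 1 hold, and let $C^0:\mathcal K\to\mathbb R$ be any function such that $C^0(\mathbf k')\le C^0(\mathbf k)$ whenever $\mathbf k'$ arises from $\mathbf k$ by merging two packages. Then there is a package-linear Walrasian equilibrium with prices $p^*=\max_l v^l$.*

For instance, a seller who maximizes her revenue plus a value $v^0$ for the unsold items has the cost
$$C^0(\mathbf k)=v^0(N)-v^0\Big(N\setminus\bigcup_{S\in\mathbf k}S\Big).$$
Merging leaves this cost unchanged. Proposition 1 thus covers the revenue-maximizing seller discussed by Finster (2025, Section 4.2), with no restriction on $v^0$. It also covers a seller who bears subadditive packaging costs in addition.

**Buying several packages.** In Finster's general model, a buyer may purchase a collection $\mathbf k$ of packages, which a unit-demand buyer values at $\max_{S\in\mathbf k}v^l(S)$. Since $p^*\ge v^l\ge0$, this value is at most $\sum_{S\in\mathbf k}p^*(S)$. Our equilibrium therefore persists when demand is defined over collections.

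**Integer prices and reserve prices.** With integer data, Finster's auction ends at integer prices that are at least $c^0$. Both properties are obtained by replacing $p^*$ with $\hat p=\max\{p^*,c^0\}$ in the equilibrium of Theorem 1. Every $S\in\mathbf k$ satisfies $p^*(S)>c^0(S)$, since otherwise it could be deleted from $\mathbf k$ without loss. So the packages sold keep their prices, and the buyers' alternatives become no cheaper. The seller's profit from any partition at $\hat p$ equals her profit at $p^*$ from its profitable packages, so $\mathbf k$ remains optimal.

**The role of the auction.** Our prices are computed from the buyers' values and leave the buyers no surplus. An ascending auction needs only reports of demand and supply and may end at lower prices, so it remains of interest as a mechanism. The appendix shows that its correctness also has a short proof by merging.

## 5 Conclusion

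When buyers regard items as complements and the seller weakly prefers coarser partitions, the highest values for the packages are equilibrium prices. These prices do not depend on the seller's costs. Her costs only determine what is sold, and every optimal partition with the fewest packages clears the market.

## Appendix

### A Proof for the Ascending Auction

Let values and costs be integers. The auction of Finster (2025), adapted from Sun and Yang (2014), starts at $p=c^0$. In each round, the seller reports a partition in $D^0(p)$. Each buyer $l$ reports a package in $D^l(p)$, choosing $\emptyset$ whenever it is optimal. A non-empty package is *overdemanded* if more copies of it are reported by buyers than are supplied. The price of every overdemanded package then rises by one, and the auction stops when there is none.

At that point, each buyer is given his final report. Any other package $B$ in the seller's final partition is withdrawn if $p(B)=c^0(B)$. Otherwise, it is given to a buyer who demanded it in the last round in which it was demanded. Let $\mathbf k_l$ be the family of non-empty packages given to buyer $l$, and let $\pi(l)$ be their union.

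**Proposition 2 (Finster, 2025).** *Under Assumptions 1 and 2, the auction stops. Its final prices $p$ and the allocation $\pi$ form a package-linear Walrasian equilibrium, and $p(\pi(l))=\sum_{B\in\mathbf k_l}p(B)$ for all $l\in[L]$.*

*Proof.* The first two observations are those of the original proof. A buyer demands a non-empty package only if it gives him utility at least one. Prices are therefore bounded, and the auction stops. Moreover, the price of any $B\in\mathbf k_l$ has risen by at most one since $l$ last demanded it, so $v^l(B)\ge p(B)$.

Let $u_l=\max_S\{v^l(S)-p(S)\}$. Either $u_l=0$, or $\mathbf k_l$ contains $l$'s final report, which gives him utility $u_l$. In both cases,
$$\sum_{B\in\mathbf k_l}\big(v^l(B)-p(B)\big)\ge u_l. \tag{A.1}$$
Define $\delta_l:=u_l-\big(v^l(\pi(l))-p(\pi(l))\big)\ge0$. By Assumptions 1 and 2, and then by (A.1),
$$
\begin{aligned}
p(\pi(l))-c^0(\pi(l))&=v^l(\pi(l))-c^0(\pi(l))-u_l+\delta_l\\
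&\ge\sum_{B\in\mathbf k_l}\big(v^l(B)-c^0(B)\big)-u_l+\delta_l\\
&\ge\sum_{B\in\mathbf k_l}\big(p(B)-c^0(B)\big)+\delta_l .
\end{aligned}
$$
Now sum over $l$. The left side becomes the seller's profit from $\pi$. The right side becomes her maximal profit plus $\sum_l\delta_l$, because the withdrawn packages earn zero. Hence $\pi$ is optimal for the seller and every $\delta_l$ is zero, so $(p,\pi)$ is an equilibrium.

It also follows that both inequalities are tight for every $l$. Given the two assumptions, tightness of the first forces $c^0(\pi(l))=\sum_{B\in\mathbf k_l}c^0(B)$. Equality of the two ends of the chain then gives $p(\pi(l))=\sum_{B\in\mathbf k_l}p(B)$. $\square$
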